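# Exact Many-Body Fold Caustics in Trains of Anharmonic Matter-wave Lenses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cubic aberration turns the focus of an ideal matter wave into an Airy fold. Guyomard *et al.* found numerically that interactions distort this pattern, and used the distortion to estimate the coupling $g$ to $2.7\times10^{-3}$ from $10^5$ axial positions. We show that if the aberration is shared among many weak lenses, one per half trap period, the centre of mass carries a fold that interactions translate without distorting. For any atom number, and all but countably many strengths of a short-range repulsion, we prove that the $N$-body state converges to an explicit Airy wave packet times the internal ground state. No mean-field or semi-classical approximation enters. We obtain the Fisher information of the translation in closed form and show that a position measurement attains its quantum bound. The uncertainty on $g$ can then be made arbitrarily small at fixed atom number. In the long-train limit, our examples give $2.7\times10^{-4}$ from one cloud of $10^5$ rubidium atoms, and $2.8\times10^{-5}$ with a non-separable cubic lens. The price is a longer sequence and a stronger aberration.

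## I. Introduction

Where a family of rays folds over, geometrical optics predicts an infinite intensity. Diffraction replaces this divergence by an Airy pattern whose shape does not depend on the details of the system [1]. The argument rests on superposition, and so says little about waves that interact.

Bose-Einstein condensates are such waves. Caustics have been studied in their expansion [2] and in their Fock-space dynamics [3], and two recent works treat the fold made by the cubic aberration of a lens. Schwersenz, Augst and Roura [4] describe its fringes analytically for a non-interacting packet and compare with simulations of the Gross-Pitaevskii equation (GPE). Guyomard, Pahl, Rasel and Gaaloul [5] derive the single-particle Airy form, follow its deformation by interactions numerically, and use that deformation to estimate $g$. Their relative uncertainty of $2.7\times10^{-3}$ for $10^5$ detected points is, to our knowledge, the best reported for a lens. Other proposals for estimating a coupling use two internal states [6] or images of a ground state [7]. We ask whether the fold has an exact counterpart in an interacting gas, and how far the uncertainty can be lowered.

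The centre of mass is a natural place to look. It separates exactly in a harmonic trap [8], and to first order it feels a weak extra potential averaged over the cloud [9]. For a single particle, a cubic pulse produces interference fringes [10], and Rakhubovsky and Filip [11] showed that pulses of alternating sign, half a period apart, add up to one cubic phase. We adopt their timing. In a gas, each pulse also entangles the centre of mass with the internal motion. We remove this entanglement by the averaging that underlies protective measurement [12] and decoupling by repeated kicks [13].

In this work we prove that a short-range repulsion generically detunes every internal excitation from such a train, so that the averaging applies to the full $N$-body problem. We then derive the resulting fold, its Fisher information, and the error of an explicit estimator that uses a single axial image.

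## II. System and lens model

We consider $N\ge2$ bosons with positions $\mathbf r_i=(\boldsymbol\rho_i,z_i)$ and Hamiltonian

$$H=\sum_i\left[\frac{\mathbf p_i^2}{2m}+\frac m2\left(\omega_\perp^2\rho_i^2+\omega^2z_i^2\right)\right]+\lambda\sum_{i<j}v(\mathbf r_i-\mathbf r_j).\tag{1}$$

The potential $v$ is bounded, radial, non-negative and nonzero. It vanishes beyond the oscillator length $a_z=\sqrt{\hbar/m\omega}$, a mild condition since atomic ranges are nanometres. The ratio $\omega_\perp/\omega$ is irrational, and may be arbitrarily close to one. We set $g=4\pi\hbar^2a_s/m$, where $a_s$ is the scattering length of $\lambda v$. It increases strictly and smoothly with $\lambda>0$.

The axial centre of mass has the quadratures

$$Z=\frac1N\sum_iz_i,\qquad Y=\frac{\sum_ip_{z,i}}{Nm\omega},\qquad [Z,Y]=2i\sigma_0^2,\qquad\sigma_0^2=\frac{\hbar}{2Nm\omega}.\tag{2}$$

We call the remaining variables, $\xi_i=z_i-Z$ and $\boldsymbol\rho_i$, internal. Then $H$ is the sum of an oscillator of frequency $\omega$ in $Z$ and an internal Hamiltonian $h$.

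We use standard facts about confined systems [14]. The spectrum of $h$ is discrete, and its eigenfunctions decay faster than any power. Its ground state $\Phi$, of energy $E_0$, is non-degenerate and hence even under $\xi\to-\xi$. The quantity to be measured is the mean-square size

$$q(g)=\frac{\langle\Phi|Q|\Phi\rangle}{N},\qquad Q=\sum_i\xi_i^2 .\tag{3}$$

A thin lens of profile $S(\mathbf r)$, the potential times its duration, multiplies the state by $\exp[-i\sum_iS(\mathbf r_i)/\hbar]$. A *train* of profile $S$ consists of an even number $M$ of lenses, applied with the trap on. Lens $j=0,\dots,M-1$ acts at time $j\pi/\omega$ with profile $S(\boldsymbol\rho,(-1)^jz)/M$, and the train ends at time $M\pi/\omega$. We mainly use

$$S_2=\tfrac12m\omega s z^2,\qquad S_3=m\omega\Lambda\left(\tfrac13z^3-q_0z\right).\tag{4}$$

Here $\Lambda>0$, and $q_0$ is an optional offset. In the notation of Ref. [5], each cubic lens has $|k_3|=\omega\Lambda/M$.

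## III. Many-body analytical treatment

Consider first one lens carrying the whole profile $S_3$. Since $\sum_i\xi_i=0$, we have $\sum_iz_i^3=NZ^3+3ZQ+\sum_i\xi_i^3$, and the lens maps

$$Y\;\to\;Y-\Lambda\left(Z^2+\frac QN-q_0\right).\tag{5}$$

The term $Z^2$ makes a fold in the centre-of-mass motion. Later collisions cannot affect it, because $Z$ and $Y$ decouple again after the lens. Its position, however, is set by the fluctuating operator $Q$, which blurs the fringes.

A train replaces $Q$ by its mean. For any real polynomial $S$, define

$$A(Z)=\frac1\hbar\sum_iS(\boldsymbol\rho_i,Z+\xi_i),\qquad\Theta(Z)=\langle\Phi|A(Z)|\Phi\rangle .$$

Let $\mathcal U_M$ be the propagator of the train, with energies measured from the ground state of $H$. We prove that, **for every $\lambda>0$ outside a countable set, every such $S$ and every normalized $\chi(Z)$,**

$$\lim_{M\to\infty}\left\|\,\mathcal U_M\,\chi\Phi-e^{-i\Theta(Z)}\chi\Phi\,\right\|=0 .\tag{6}$$

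The proof has three steps.

*Reduction to the internal motion.* Let $\Pi$ reflect all the $z_i$, and let $F$ be the evolution over half a period. These operators commute, and both act on the centre of mass as $Z\to-Z$. Their product therefore acts on the internal variables alone:

$$U=\Pi F=\Pi_{\rm int}\,e^{-i\pi(h-E_0)/\hbar\omega},\qquad U\Phi=\Phi .$$

Lens $j$ is the operator $\Pi^je^{-iA/M}\Pi^j$. Since $M$ is even,

$$\mathcal U_M=\left(Ue^{-iA(Z)/M}\right)^M.\tag{7}$$

Thus $Z$ is conserved and can be treated as a number.

*Absence of resonances.* We need $\Phi$ to be the only eigenvector of $U$ with eigenvalue one. It suffices that no excitation energy of $h$ is an integer multiple of $\hbar\omega$.

The operator $h$ has compact resolvent and depends on $\lambda$ through a bounded perturbation. By Rellich's theorem, its eigenvalues $E_\nu(\lambda)$ and eigenvectors $\Phi_\nu(\lambda)$ can be labelled so that they are analytic on the whole real axis [15]. The non-degenerate ground level is one such branch.

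For $\nu\ne0$ and an integer $n\ge1$, the function $E_\nu-E_0-n\hbar\omega$ either has countably many zeros or vanishes identically. There are countably many pairs $(\nu,n)$, so we only have to exclude the second case.

Suppose that it occurs. Because $\omega_\perp/\omega$ is irrational, $\Phi_\nu(0)$ has no transverse quanta and exactly $n$ axial quanta. Expand its axial part in the oscillator functions $\varphi_k$ of the pair coordinate $\tau=(z_1-z_2)/\sqrt2a_z$, as $\sum_k\varphi_k(\tau)f_k$. Only even $k$ occur, by Bose symmetry. The functions $f_k$ of the other coordinates carry $n-k$ quanta each, and so are orthogonal. First-order perturbation theory gives

$$E_\nu'(0)=\binom N2\sum_k\|f_k\|^2w_k,\qquad E_0'(0)=\binom N2w_0,\qquad w_k=\int w\,\varphi_k^2\,d\tau ,\tag{8}$$

with $\sum_k\|f_k\|^2=1$. Here $w(\tau)$ is $v$ averaged over the transverse ground state. It is non-negative, nonzero, and vanishes for $\tau^2>1/2$.

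To compare the $w_k$, note that $\varphi_k'^2+(2k+1-\tau^2)\varphi_k^2$ has derivative $-2\tau\varphi_k^2$, and is therefore largest at $\tau=0$. For even $k\ge2$ we have $\varphi_k'(0)=0$ and $\sqrt\pi\,\varphi_k(0)^2=2^{-k}\binom{k}{k/2}\le1/2$. Hence, for $\tau^2\le1/2$,

$$\sqrt\pi\,\varphi_k^2\le\frac12\,\frac{2k+1}{2k+1-\tau^2}\le\frac59<e^{-1/2}\le\sqrt\pi\,\varphi_0^2 .$$

It follows that $w_k<w_0$ for these $k$. If $f_k$ vanished for all $k>0$, Bose symmetry would put every pair in its relative ground state, giving $n=0$. Equation (8) therefore implies $E_\nu'(0)<E_0'(0)$. So $E_\nu-E_0$ is not constant, which is the required contradiction.

*Averaging.* Fix $Z$ and a non-resonant $\lambda$, and put $B=A(Z)-\Theta(Z)$ and $W=Ue^{-iB/M}$. Taylor's formula gives

$$(W-1)\Phi=-\frac iMUB\Phi+r_1,\qquad\|r_1\|\le\frac{\|B^2\Phi\|}{2M^2}.$$

For any finite combination $\psi$ of eigenvectors of $h$, we can also write

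$$UB\Phi=(1-W)\psi+r_2,\qquad\|r_2\|\le\|UB\Phi-(1-U)\psi\|+\frac{\|B\psi\|}{M}.$$

All these norms are finite, because $B$ is a polynomial and the eigenfunctions decay rapidly. We insert both expressions in $W^M\Phi-\Phi=\sum_{j=0}^{M-1}W^j(W-1)\Phi$. The terms containing $(1-W)\psi$ telescope, leaving

$$\|W^M\Phi-\Phi\|\le\|UB\Phi-(1-U)\psi\|+\frac{2\|\psi\|+\|B\psi\|+\frac12\|B^2\Phi\|}{M}.\tag{9}$$

Now expand $UB\Phi$ in common eigenvectors of $h$ and $\Pi_{\rm int}$. It has no component along $\Phi$, and $1-U$ is nonzero on every other eigenvector. We can thus choose $\psi$ to make the first term of Eq. (9) as small as we wish, and then let $M\to\infty$. This shows that $W^M\Phi\to\Phi$ for each $Z$.

The squared norm in Eq. (6) equals $\int|\chi(Z)|^2\|W^M\Phi-\Phi\|^2dZ$. It tends to zero by dominated convergence, which completes the proof.

Interactions are essential here. In an ideal gas all axial levels are resonant, and the cubic train is equivalent to the single lens of Eq. (5).

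The limit state in Eq. (6) is again a product with $\Phi$. Trains can therefore be concatenated with arbitrary waiting times, and their norm errors at most add. A harmonic train $S_2$ produces the shear $Y\to Y-sZ$, and waiting rotates the $(Z,Y)$ plane. For $s=G-1/G$ the shear has singular values $G^{\pm1}$. One harmonic train between two waits thus realizes any linear canonical map of the centre of mass.

We use this freedom twice. Starting from the ground state of $H$, we prepare

$$\chi(Z)=(2\pi\sigma^2)^{-1/4}e^{-Z^2/4\sigma^2}\tag{10}$$

with any chosen width $\sigma$. After the cubic train, we map $KY$ onto $Z$, so that the mean position in an axial image measures $Y$ with magnification $K$. A quarter-period wait suffices for $K=1$. Squeezing before a displacement and amplifying after it is an established technique for trapped ions [16].

## IV. Results

### A. Many-body fold and interaction-induced shift

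For the profile $S_3$, the average of $\sum_i\xi_i^3$ vanishes by parity, and

$$\Theta(Z)=\frac{\Lambda}{2\sigma_0^2}\left[\frac{Z^3}3+(q-q_0)Z\right].\tag{11}$$

We introduce

$$\ell=\left(\frac{2\sigma_0^2}{\Lambda}\right)^{1/3},\qquad\beta=\frac{\ell^2}{4\sigma^2},\qquad\zeta=\frac{Y+\Lambda(q-q_0)}{\Lambda\ell^2}.\tag{12}$$

Since $\ell^3=\hbar/(NmM|k_3|)$, this is the Airy length of Ref. [5] for the total mass and the total kick. With $Z=-\ell u$, the amplitude of $Y$ is

$$\tilde\chi(Y)=\frac{1}{\sqrt{4\pi\sigma_0^2}}\int dZ\,e^{-iYZ/2\sigma_0^2-i\Theta(Z)}\chi(Z)=\frac{\ell\,(2\pi\sigma^2)^{-1/4}}{\sqrt{4\pi\sigma_0^2}}\int du\,e^{i(u^3/3+\zeta u)-\beta u^2}.$$

The shift $u\to u-i\beta$ removes the quadratic term, as for finite-energy Airy beams [17]. The last integral becomes $2\pi e^{\beta\zeta+2\beta^3/3}\mathrm{Ai}(\zeta+\beta^2)$. The normalized distribution of $\zeta$ is therefore

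$$P(\zeta)=\sqrt{8\pi\beta}\;e^{2\beta\zeta+4\beta^3/3}\,\mathrm{Ai}^2(\zeta+\beta^2).\tag{13}$$

This is the fold of the interacting gas. Its shape does not contain $g$, its zeros are exact, and it tends to the canonical form $\mathrm{Ai}^2(\zeta)$ as $\beta\to0$. The interaction enters only through the translation $-\Lambda q(g)$.

The pattern also appears in the one-body axial density, the observable of Ref. [5]. Because the state is a product, this density is the distribution of $KY$ convolved with the internal ground-state profile. It reproduces Eq. (13) once $K\Lambda\ell^2$ greatly exceeds the cloud size. Each run shows the whole cloud at one point of the pattern, and the fringes build up over many runs.

Equation (6) covers higher catastrophes as well. Averaging a polynomial $S(Z+\xi)$ preserves its degree and leading coefficient, so interactions move only the control parameters. For example, $z^4$ becomes $Z^4+6qZ^2$ plus a constant, which is a cusp with a shifted focus.

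### B. Mean-field sensing

We first check that $q$ depends on $g$. The Hellmann-Feynman theorem gives $Nq=(2/m)\,\partial E_0/\partial\omega^2$, so $dq/d\lambda$ at $\lambda=0$ has the sign of $\partial_\omega E_0'(0)$. The quantity $E_0'(0)$ averages $v$ with an axial weight proportional to $\sqrt\omega\,e^{-m\omega(z_1-z_2)^2/2\hbar}$. This weight increases with $\omega$ for $|z_1-z_2|<a_z$. Hence $q$ is analytic in $\lambda$ and not constant, and $q'=dq/dg$ vanishes only at isolated points.

The amplitude $\tilde\chi$ is real and is rigidly translated by $g$. In the limit state, the classical Fisher information of $Y$ is therefore

$$\mathcal I_C=4\Lambda^2q'^2\int(\partial_Y\tilde\chi)^2\,dY=\frac{\Lambda^2q'^2\sigma^2}{\sigma_0^4},\tag{14}$$

where we used $\int(\partial_Y\tilde\chi)^2dY=\langle Z^2\rangle/4\sigma_0^4$.

The quantum Fisher information of the centre of mass is $4\,\mathrm{Var}(\partial_g\Theta)$. By Eq. (11), it equals Eq. (14). For the whole gas,

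$$\mathcal I_Q=\mathcal I_C+\mathcal I_Q[\Phi],\tag{15}$$

and the last term is finite and independent of $\Lambda$ and $\sigma$. As $\Lambda\sigma$ grows, the mean axial position thus extracts a fraction of the available information that tends to one.

A Cramér-Rao bound need not be reached in one run, so we compare with Ref. [5] through an explicit estimator. By Eq. (11), the train maps $Y\to Y-\Lambda(Z^2+q-q_0)$. Consequently

$$\hat q=q_0-\sigma^2-Y/\Lambda$$

is unbiased. In the state (10), $Y$ has variance $\sigma_0^4/\sigma^2$ and is uncorrelated with $Z^2$. The error from a single cloud is then

$$\delta q^2=\frac{\sigma_0^4}{\Lambda^2\sigma^2}+2\sigma^4 .\tag{16}$$

The same expression arises for the nonlinear squeezing of one oscillator [11]. Its minimum lies at $\sigma=2^{-2/3}\ell$, where

$$\delta q=\sqrt6\;2^{-4/3}\,\ell^2\simeq0.97\left(\frac{\hbar}{Nm\omega\Lambda}\right)^{2/3}.\tag{17}$$

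The resolution on the mean-square size is the square of the Airy length, and it tends to zero as $\Lambda$ grows.

This conclusion carries over to finite trains. Restrict $g$ to a closed interval on which $q'\ne0$, clip $\hat q$ to the corresponding range, and invert $q(g)$. In the limit state, the root-mean-square error on $g$ is at most $\delta q/\min|q'|$. The estimator is bounded, so by Eq. (6) its mean-square error converges for almost every $g$, and also on average over any prior density. **Any prescribed average precision is therefore reached with one cloud and finitely many lenses.**

The term $2\sigma^4$ can be removed by the non-separable cubic profile $S=m\omega\Lambda z(\rho^2-q_0)$. Then $\Theta=\Lambda(q_\perp-q_0)Z/2\sigma_0^2$, with $q_\perp=\langle\Phi|\rho_1^2|\Phi\rangle$. The packet is displaced and stays Gaussian, and one run attains the centre-of-mass quantum bound $\delta q_\perp=\sigma_0^2/\Lambda\sigma$.

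For a numerical comparison we take $N=10^5$ atoms of $^{87}$Rb, with $a_s=5.24\,$nm, in a nearly isotropic $50\,$Hz trap. Then $a_z=1.525\,\mu$m and $\sigma_0=3.41\,$nm. We evaluate $q(g)$ in the Thomas-Fermi approximation [18], which is adequate for quoting uncertainties to a few percent:

$$R=a_z\left(\frac{15Na_s}{a_z}\right)^{1/5}=8.43\,\mu\mathrm m,\qquad q=\frac{q_\perp}2=\frac{R^2}7=10.15\,\mu\mathrm m^2,\qquad\frac{\delta g}g=\frac52\frac{\delta q}q .$$

The table lists the resulting long-train uncertainties. As in Ref. [5], it assumes ideal detection of $10^5$ axial positions.

| Sequence | $\Lambda$ ($\mu\mathrm m^{-1}$) | $\sigma/\sigma_0$ | $\delta g/g$ |
|---|---|---|---|
| Single lens and free flight [5] | – | – | $2.7\times10^{-3}$ |
| $z^3$ train | 0.6 | 1 | $1.4\times10^{-3}$ |
| $z^3$ train, optimal width | 0.6 | 6.25 | $2.7\times10^{-4}$ |
| $z^3$ train | 6 | 1 | $1.4\times10^{-4}$ |
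| $z\rho^2$ train | 0.6 | 25 | $2.8\times10^{-5}$ |

Finite resolution can be overcome by magnification. An independent error $d$ on each detected position adds $d^2/(NK^2\Lambda^2)$ to Eq. (16). For $d=3\,\mu$m and $K=100$, this raises the variance of the optimal-width example by 2%.

It remains to ask how long the train must be. The bound (9) is of little use at $N=10^5$, since the norm error is of order one as soon as one atom is excited. We give instead a perturbative estimate, which is not part of the proof.

For a finite train, Eq. (5) holds with $Q$ replaced by its average $\bar Q$ over the lens times. To lowest order in the strength $\eta=\Lambda R/M$ of one lens, $Q$ evolves freely and adds to $\delta q^2$ the term

$$\frac{\mathrm{Var}\,\bar Q}{N^2}=\frac{4\sigma_0^2q}{M^2}\sum_\nu c_\nu\frac{\omega}{\Omega_\nu}\frac{\sin^2(M\pi\Omega_\nu/2\omega)}{\sin^2(\pi\Omega_\nu/2\omega)} .\tag{18}$$

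Here $\hbar\Omega_\nu=E_\nu-E_0$, and $c_\nu$ is the share of level $\nu$ in the sum rule $\sum_\nu\Omega_\nu|\langle\Phi_\nu|Q|\Phi\rangle|^2=2\hbar Nq/m$.

In an isotropic Thomas-Fermi cloud, the two parts of $z^2=r^2/3+(2z^2-\rho^2)/3$ excite the modes at $\sqrt5\,\omega$ and $\sqrt2\,\omega$ [19]. Their shares are $1/3$ and $2/3$, in the ratio of their mean-square gradients. For a single lens, Eq. (18) then limits our estimator to $\delta g/g=4.2\times10^{-3}$, whatever $\Lambda$. For a train, its contribution to $\delta g/g$ is at most $7.3\times10^{-3}/M$.

With $\Lambda=0.6\,\mu\mathrm m^{-1}$ and $M=100$, we have $\eta=0.05$, and this term raises the figure $2.7\times10^{-4}$ by less than 4%. We have not bounded the higher orders in $\eta$, or the corresponding errors of the harmonic trains.

## V. Discussion

We have shown that the Airy fold of an anharmonic lens has an exact counterpart in the interacting $N$-body problem. The repulsion detunes the internal motion from the train, and its only trace on the fold is a translation. Reading this translation averages over the fluctuations of the cloud size, which is why the uncertainty has no floor at fixed atom number.

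The result holds beyond the GPE, an extension left open in Ref. [5], because $q=(2/Nm)\,\partial E_0/\partial\omega^2$ involves the exact energy. With the Lee-Huang-Yang term, $E_0/N\simeq\frac57\mu\,[1+\frac78\sqrt{\pi n_0a_s^3}\,]$ [18], where the chemical potential $\mu$ and peak density $n_0$ both scale as $\omega^{2/5}$. This term raises $q$ by the fraction $\frac{21}{16}\sqrt{\pi n_0a_s^3}\simeq0.9\%$, about eighty times the error of the optimal-width example. Converting $q$ into $g$ requires $N$, and such corrections, to be known to the target accuracy.

Our comparison with Ref. [5] is at equal atom number and with the same measurement, but not at equal duration. A hundred lenses take one second at $50\,$Hz, and squeezing takes a similar time, against $0.2\,$s of free flight there. Each lens is also roughly a hundred times stronger in $k_3$ than the chip lens of that work, which points to optical potentials. The tabulated values are limits for long trains, and we have not proved that $M=100$ suffices.

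Like Ref. [5], we have assumed zero temperature and no loss. As a rough estimate, losing $L$ atoms at random times blurs the effective atom number by $\sqrt L$. Three-body recombination at our density of $10^{14}\,\mathrm{cm^{-3}}$ would then limit the example to about $5\times10^{-4}$. Optimizing the trap and the train against loss is the natural next step.

## References

[1] M. V. Berry and C. Upstill, Prog. Opt. **18**, 257 (1980).

[2] J. T. Chalker and B. Shapiro, Phys. Rev. A **80**, 013603 (2009).

[3] J. Mumford, W. Kirkby, and D. H. J. O'Dell, J. Phys. B **50**, 044005 (2017).

[4] N. Schwersenz, N. Augst, and A. Roura, arXiv:2612.35726.

[5] J. Guyomard, J. Pahl, E. Rasel, and N. Gaaloul, arXiv:2611.13032.

[6] S. Boixo, A. Datta, M. J. Davis, A. Shaji, A. B. Tacla, and C. M. Caves, arXiv:0906.0962.

[7] J.-G. Baak and U. R. Fischer, arXiv:2209.06193.

[8] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

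[9] M. Antezza, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **70**, 053619 (2004).

[10] L. Neumeier, M. A. Ciampini, O. Romero-Isart, M. Aspelmeyer, and N. Kiesel, arXiv:2207.12539.

[11] A. A. Rakhubovsky and R. Filip, arXiv:1904.00773.

[12] Y. Aharonov, J. Anandan, and L. Vaidman, Phys. Rev. A **47**, 4616 (1993).

[13] P. Facchi, D. A. Lidar, and S. Pascazio, Phys. Rev. A **69**, 032314 (2004).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, 1978), Chap. XIII.

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII, Theorem 3.9.

[16] S. C. Burd *et al.*, Science **364**, 1163 (2019).

[17] G. A. Siviloglou and D. N. Christodoulides, Opt. Lett. **32**, 979 (2007).

[18] F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[19] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
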